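\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{{\rm i}}
\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\St}{\mathsf{St}}
\newcommand{\sN}{\mathsf N}
\newcommand{\tQ}{\widetilde Q}
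\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{On the stability of a ground state near a trapping potential:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Cuccagna and Maeda on a ground state of the NLS
which is fast, or recedes from a potential with one eigenvalue. The hypotheses and the
conclusion are unchanged. The proof takes place in $H^1$ and uses neither Darboux and
Birkhoff coordinates nor the theory of charge transfer models.
\end{abstract}

\section{Introduction}

We study the nonlinear Schr\"odinger equation
\begin{equation}\label{NLSP}
\im \mathbf u_t=-\Delta \mathbf u+V(x)\mathbf u+g(\mathbf u),\qquad
g(u):=\beta(|u|^2)u,\qquad x\in\R^3,
\end{equation}
under the hypotheses of Cuccagna and Maeda \cite{CM2}, whose numbering we keep.
\begin{itemize}
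\item[(H1)] $V$ is a real Schwartz function. The operator $-\Delta+V$ has exactly one
eigenvalue $e_0<0$, and $0$ is not a resonance.
\item[(H2)] $\beta\in C^\infty(\R,\R)$ and $\beta(0)=0$.
\item[(H3)] For some $p\in(1,5)$, all $k\ge0$ and $|s|\ge1$, we have
$|\frac{d^k}{ds^k}\beta(s^2)|\le C_k|s|^{p-k-1}$.
\end{itemize}
Let $\phi_0>0$ be the normalized eigenfunction for $e_0$, let $P_0$ be the orthogonal
projection on it, and let $\cS$ be the Schwartz space. The following bifurcation result
is standard, see \cite{GNT,CM3}.

\begin{proposition}\label{prop:Q}
For small $w\in\C$ there are $Q_w\in\cS$ and $E_w\in\R$, smooth in $w$, such that
\[
(-\Delta+V)Q_w+g(Q_w)=E_wQ_w,\quad Q_w=w\phi_0+O(|w|^3),\quad
Q_{e^{\im s}w}=e^{\im s}Q_w .
\]
\end{proposition}

The remaining hypotheses concern the equation with $V=0$. The linearized operator
$\cH_\omega$ is defined in \eqref{eq:H}.
\begin{itemize}
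\item[(H4)] For $\omega$ in an open interval $\mathcal O\subset(0,\infty)$, the equation
$-\Delta\phi+\omega\phi+g(\phi)=0$ has a positive radial solution $\phi_\omega\in\cS$,
smooth in $\omega$.
\item[(H5)] $\frac{d}{d\omega}\|\phi_\omega\|_{L^2}^2>0$.
\item[(H6)] $-\Delta+\omega+\beta(\phi_\omega^2)+2\beta'(\phi_\omega^2)\phi_\omega^2$ has
exactly one negative eigenvalue, and its kernel is spanned by the $\partial_j\phi_\omega$.
\item[(H7)] The positive eigenvalues $e_1(\omega)\le\dots\le e_{\mathbf n}(\omega)$ of
$\cH_\omega$, repeated with multiplicity, satisfy $N_je_j<\omega<(N_j+1)e_j$ for integers
$N_j\ge1$. The multiplicities and $\mathbf n$ do not depend on $\omega$. We write $N=N_1$
and $e=(e_1,\dots,e_{\mathbf n})$.
\item[(H8)] $\mu\cdot e\ne\omega$ for all $\mu\in\mathbb Z^{\mathbf n}$ with $|\mu|\le2N+3$.
\item[(H9)] The distinct values among the $e_j$ satisfy no nontrivial integer relation of
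order at most $2N+3$.
\item[(H10)] The only eigenvalues of $\cH_\omega$ are $0$ and $\pm e_j$, and $\pm\omega$
are not resonances.
\item[(H11)] The Fermi golden rule \eqref{eq:FGR} holds.
\end{itemize}
We write (H11) in terms of an explicit recursion, while \cite{CM2} writes it in terms of
a normal form. Appendix \ref{app} shows that the two conditions are the same.

Given $\bv,y_0\in\R^3$, we set
\[
\cG_th(x):=e^{-\frac\im2\bv\cdot x-\frac\im4t|\bv|^2}h(x+\bv t+y_0),\qquad
V_t:=V(\cdot+\bv t+y_0).
\]
In the frame of a ground state with velocity $\bv$, that is for $u=\cG_t\mathbf u$,
equation \eqref{NLSP} becomes
\begin{equation}\label{eq:u}
\dot u=\cX(u)-\im V_tu,\qquad \cX(u):=\im\Delta u-\im g(u),\qquad u(0)=u_0 .
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H11)}, and fix $\omega_1\in\mathcal O$ and $\varepsilon_1>0$. There are
$\varepsilon_0,C>0$ with the following property. Let $u_0\in H^1$, $|\bv|\ge1$,
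$y_0\in\R^3$, and suppose that
\begin{equation}\label{eq:eps}
\epsilon:=\inf_{s\in\R}\|u_0-e^{\im s}\phi_{\omega_1}\|_{H^1}
+\sup_{\operatorname{dist}_{S^2}(\vec e,\bv/|\bv|)\le\varepsilon_1}
\int_0^\infty\frac{dt}{1+\big||\bv|\vec e\,t+y_0\big|^2}<\varepsilon_0 .
\end{equation}
Then the solution of \eqref{eq:u} exists for all $t\ge0$, and
\begin{equation}\label{eq:rep}
u(t)=e^{\im(\frac12v(t)\cdot x+\vartheta(t))}\phi_{\omega(t)}(x-y(t))
+\cG_tQ_{w(t)}+A(t)+r(t)
\end{equation}
with $C^1$ parameters, $A(t)\in\cS$, $\|A(t)\|_{L^\infty}\to0$ as $t\to\infty$, and
\[
\|r\|_{L^p(\R_+,W^{1,q})}\le C\epsilon\qquad\text{whenever }
\tfrac2p+\tfrac3q=\tfrac32,\quad 2\le q\le6 .
\]
Moreover there are $\omega_+\in\mathcal O$, $v_+\in\R^3$, $w_+\in\C$, $h_+\in H^1$ and a
real $C^1$ function $\theta_+$ such that
$\|h_+\|_{H^1}+|\omega_+-\omega_1|+|v_+|+|\bv||w_+|\le C\epsilon$ and, as $t\to\infty$,
\begin{equation}\label{eq:scat}
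\begin{gathered}
\big\|u(t)-e^{\im\theta_+(t)+\frac\im2v_+\cdot x}\phi_{\omega_+}(x-y(t))
-\cG_tQ_{w(t)}-e^{\im t\Delta}h_+\big\|_{H^1}\to0,\\
w(t)e^{\im\int_0^tE_{w(s)}ds}\to w_+ .
\end{gathered}
\end{equation}
\end{theorem}

This is the main theorem of \cite{CM2}, where $|\bv|>M_0>1$ and the bound on $w_+$ is
stated without the factor $|\bv|$. The proof there builds on the non-trapping case
\cite{CM1} and on the theory for $V=0$ in \cite{Cu2,Cu3,Cu4}. It requires time dependent
Darboux and Birkhoff coordinates, dispersive estimates for a matrix charge transfer model,
further changes of the continuous and discrete variables, and a final passage from weighted
data to $H^1$. We know of no other proof. For $V=0$, Cuccagna and Maeda \cite{CM4} later
replaced normal forms by a refined profile. Charge transfer models are studied in
\cite{RSS,Ch,DSY1}, and other regimes of interaction between a soliton and a potential in
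\cite{DSY2,BLM}.

We borrow from \cite{CM4} the refined profile, which we construct again in Lemma
\ref{lem:profile}, and the idea of differentiating its energy. The orthogonality condition
for $w$ is that of \cite{GNT}. The damping mechanism is due to \cite{Si,BP,SW}. Three points
make the argument short.
\begin{enumerate}
\item We fit first the soliton to $u$, and then the trapped state to what is left. These are
two standard decompositions. A single identity, Lemma \ref{lem:identity}, governs both, and
it also gives the balance of mass, momentum and energy.
\item The linear problem with two potentials is triangular up to a small error. It is enough
to know that the free flow carries little from the soliton to the potential. Here, as in
\cite{Be,CM1,CM2}, we replace the discrete spectrum by a damping term and compare Duhamel
operators in weighted spaces. As in \cite{RSS}, we separate low and high frequencies.
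\item The same linear estimate says that near the soliton the radiation is close to the
response of one autonomous operator. The Fermi golden rule then follows from a translation
in time. No auxiliary variable outside $L^2$ is introduced.
\end{enumerate}
Apart from Proposition \ref{prop:Q} and the local Cauchy theory, we quote only the classical
linear facts listed in Sect.~\ref{sec:lin}. Each involves at most one potential, at rest.

We close this section with notation. We set $(f,h)=\int f\cdot\bar h\,dx$,
$\Omega(f,h)=\Re(\im f,h)$ for scalar $f,h$, $\jb x=(1+|x|^2)^{1/2}$, and
$L^{2,s}=\jb x^{-s}L^2$. On a time interval $I$ we use
\[
\St^k=L^\infty H^k\cap L^2W^{k,6},\qquad \sN^k=L^1H^k+L^2W^{k,6/5},\qquad
\|\cdot\|_\pm=\|\cdot\|_{L^2(I,L^{2,\pm3})}.
\]
Derivatives such as $g'$ are real derivatives. For a function of finitely many parameters,
$\partial_a$ is the derivative along the vector $a$, which is kept frozen. For $\cS$-valued
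functions, $O(\cdot)$ refers to every seminorm. Constants depend only on
$V,\beta,\omega_1,\varepsilon_1$, and never on $\bv$, $y_0$ or $I$.

\section{The Ansatz}

\subsection{The linearized operator}\label{sec:lin}

Let $B'=\beta$ and $B(0)=0$. The flow of $\cX$ conserves
\[
\Pi_j(u)=\tfrac12\Re(-\im\partial_ju,u)\ \ (j\le3),\qquad \Pi_4(u)=\tfrac12\|u\|_{L^2}^2,
\]
and the action $S(u)=\frac12\int(|\nabla u|^2+B(|u|^2))\,dx+\omega_1\Pi_4(u)$. Their
Hamiltonian vector fields, defined by $dC=\Omega(X_C,\cdot)$, are $-\partial_ju$, $-\im u$
and $\cX(u)-\im\omega_1u$.

We identify $h$ with ${}^t(h,\bar h)$. Then $L^2(\R^3,\C^2)$ is the complexification of the
real space $L^2(\R^3,\C)$, and its conjugation ${}^t(h_1,h_2)\mapsto{}^t(\bar h_2,\bar h_1)$
is what we mean by $\cc$ With $\sigma_3=\operatorname{diag}(1,-1)$, the form $\Omega$ becomes
$\frac\im2(\sigma_3\cdot,\cdot)$. The real linear operator $\cX'(\phi_\omega)-\im\omega$
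becomes $-\im\cH_\omega$, where
\begin{equation}\label{eq:H}
\cH_\omega=\sigma_3\big(-\Delta+\omega+\beta(\phi_\omega^2)
+\beta'(\phi_\omega^2)\phi_\omega^2\big)
+\beta'(\phi_\omega^2)\phi_\omega^2\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
In formulas involving $\cH_\omega$ or Taylor coefficients, $\im$ is the scalar of $\C^2$.
The operator $\sigma_3\cH_\omega$ is symmetric, and conjugation anticommutes with
$\cH_\omega$. From now on $\phi$, $\cH$ and $e$ without argument are taken at $\omega_1$.

We use the following consequences of (H4)--(H7) and (H10), see \cite{W,Cu1,CPV}.
\begin{itemize}
\item The generalized kernel of $\cH_\omega$ is spanned by the scalar functions
$\im\phi_\omega$, $\partial_j\phi_\omega$, $\im x_j\phi_\omega$,
$\partial_\omega\phi_\omega$. The Hessian $S''(\phi)$ is positive definite on the
$\Omega$-orthogonal complement of the generalized kernel of $\cH$.
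\item The essential spectrum is $\R\setminus(-\omega,\omega)$. The nonzero eigenvalues are
semisimple, with bases of eigenvectors $\xi_j(\omega)\in\cS$ for $e_j(\omega)$, smooth near
$\omega_1$. Inside the gap, the Riesz projections and the resolvent preserve $\cS$ and depend
smoothly on $\omega$.
\item Let $P_d$ be the Riesz projection of $\cH$ on its discrete spectrum, and $P_c=1-P_d$.
Distinct spectral subspaces of the real operator $-\im\cH$ are $\Omega$-orthogonal. In
particular $\Omega$ is nondegenerate on the range of $P_d$, and the range of $P_c$ is its
$\Omega$-orthogonal complement.
\end{itemize}
We also use three classical estimates. The first is local decay, see \cite{Cu1,CPV,RSS} for
$\cH$ and \cite{JK} for $-\Delta+V$:
\begin{equation}\label{eq:decay}
\|e^{-\im t\cH}P_c\|_{L^{2,3}\to L^{2,-3}}
+\|e^{-\im t(-\Delta+V)}(1-P_0)\|_{L^{2,3}\to L^{2,-3}}\lesssim\jb t^{-3/2}.
\end{equation}
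The other two are the free Strichartz estimate \cite{KT} and free local smoothing \cite{BK}:
\begin{gather}
\|r\|_{\St^k}\lesssim\|r(0)\|_{H^k}+\|\dot r-\im\Delta r\|_{\sN^k}\qquad(k=0,1),
\label{eq:KT}\\
\|e^{\im t\Delta}h\|_{L^2(\R,L^{2,-3})}\lesssim\|h\|_{H^{-1/2}} .\label{eq:smooth}
\end{gather}
By \eqref{eq:decay}, for real $\Lambda$ we have in $B(L^{2,3},L^{2,-3})$
\begin{equation}\label{eq:res}
\cR_\Lambda:=(\cH-\Lambda-\im0)^{-1}P_c=\im\int_0^\infty e^{-\im s(\cH-\Lambda)}P_c\,ds .
\end{equation}

\subsection{The refined profile}

Let $\cB$ be the set of $\gamma\in\mathbb N_0^{\mathbf n}$ with $\gamma\cdot e<\omega_1$. Let
$\cA$ be the set of $\alpha\in\mathbb N_0^{\mathbf n}$ with $\alpha\cdot e>\omega_1$ which are
minimal for the componentwise order. Then $|\gamma|\le N$ on $\cB$ and
$2\le|\alpha|\le N+1$ on $\cA$. By (H8), a multi-index outside $\cB$ dominates an element of
$\cA$. For $z\in\C^{\mathbf n}$ we set
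\[
Z=Z(z):=\Big(\sum_{\alpha\in\cA}|z^\alpha|^2\Big)^{1/2}.
\]
If $\mathbf n=0$, then $z$ is absent and $Z=0$.

For the unit multi-indices let $\varphi_\gamma=\xi_j(\omega_1)$. For
$\gamma\in\cA\cup\cB$ with $|\gamma|\ge2$, let $K_\gamma$ be the Taylor coefficient of
$z^\gamma$ in $\cX\big(\phi+\sum_{0<\gamma'<\gamma}(z^{\gamma'}\varphi_{\gamma'}+\cc)\big)$,
and put
\begin{equation}\label{eq:rec}
\varphi_\gamma=-\im(\cH-\gamma\cdot e)^{-1}K_\gamma\quad(\gamma\in\cB),\qquad
G_\alpha=P_cK_\alpha\quad(\alpha\in\cA).
\end{equation}
The inverse exists by (H9). For $\Lambda\in\{\alpha\cdot e:\alpha\in\cA\}$ let
$f_\Lambda=\sum_{\alpha\in\cA,\,\alpha\cdot e=\Lambda}z^\alpha G_\alpha$, and let
$f_{-\Lambda}$ be its conjugate. Summing over both signs, we set
\[
f=\sum_\Lambda f_\Lambda,\qquad \tilde f=\sum_\Lambda(-\im\Lambda)f_\Lambda .
\]
Hypothesis (H11) is that for some $c>0$ and all small $z$
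\begin{equation}\label{eq:FGR}
\Gamma(z):=\sum_{\Lambda>0}\Lambda\,\Im(\sigma_3\cR_\Lambda f_\Lambda,f_\Lambda)\ge cZ^2 .
\end{equation}

The parameters of the soliton are $\Theta=(\theta,y,v,\omega,z)$. We write
\[
\cT h=e^{\im\theta}h(\cdot-y),\qquad \rho=|v|+|\omega-\omega_1|+|z| .
\]

\begin{lemma}\label{lem:profile}
For small $\rho$ there are a smooth $\cS$-valued function
$\varphi(\omega,z)=\phi_\omega+\sum_j(z_j\xi_j(\omega)+\cc)+O(|z|^2)$ and a smooth vector
field $X$ in parameter space such that $\Phi(\Theta):=\cT(e^{\frac\im2v\cdot x}\varphi)$
satisfies
\begin{equation}\label{eq:profile}
\cX(\Phi)=\partial_X\Phi+R,\qquad \Omega(R,\partial_a\Phi)=0\ \text{ for all }a .
\end{equation}
The field $Y:=X-\omega_1\partial_\theta$ is $O(\rho)$, and
\begin{gather}
\partial_Xz^\alpha=-\im(\alpha\cdot e)z^\alpha+O(\rho Z)\qquad(\alpha\in\cA),
\label{eq:Xz}\\
\cT^{-1}R=f+O(\rho Z),\quad \cT^{-1}\partial_YR=\tilde f+O(\rho Z),\quad
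\cT^{-1}\partial_aR=O(\rho|a|).\label{eq:R}
\end{gather}
\end{lemma}

\begin{proof}
First let $\theta=0$ and $y=v=0$. We look for
$\varphi=\sum_{\mu,\nu\in\cB}z^\mu\bar z^\nu\varphi_{\mu\nu}(\omega)$ and
$X^0=\sum_{\mu,\nu\in\cB}z^\mu\bar z^\nu X_{\mu\nu}(\omega)$ such that
$R^0:=\cX(\Phi)-\partial_{X^0}\Phi$ contains no monomial $z^\mu\bar z^\nu$ with
$\mu,\nu\in\cB$. In degrees $0$ and $1$ we take $\varphi$ as in the statement, and for $X^0$
the field $\dot\theta=\omega$, $\dot z_j=-\im e_j(\omega)z_j$. In higher degree, the
coefficient of $z^\mu\bar z^\nu$ in $R^0$ is
\[
-\im(\cH_\omega-\lambda)\varphi_{\mu\nu}-\partial_{X_{\mu\nu}}\Phi\big|_{z=0}+K_{\mu\nu},
\qquad\lambda=(\mu-\nu)\cdot e(\omega)\in(-\omega,\omega),
\]
where $K_{\mu\nu}$ depends only on coefficients of lower degree. Let $P$ be the Riesz
projection of $\cH_\omega$ at $\lambda$, with $P=0$ if $\lambda$ is not an eigenvalue. By (H7)
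and (H9), $P$ is smooth in $\omega$ near $\omega_1$. The vectors $\partial_a\Phi|_{z=0}$ span
the discrete subspace of $\cH_\omega$. So we can define $X_{\mu\nu}$ and $\varphi_{\mu\nu}$ by
\[
\partial_{X_{\mu\nu}}\Phi\big|_{z=0}=PK_{\mu\nu},\qquad
\varphi_{\mu\nu}=-\im(\cH_\omega-\lambda)^{-1}(1-P)K_{\mu\nu}.
\]
Conjugation exchanges $\mu$ and $\nu$, so $\varphi$ and $X^0$ are real.

By (H9), $X_{\mu0}=0$ for $|\mu|\ge2$. Hence for $\nu=0$ and $\omega=\omega_1$ the recursion is
\eqref{eq:rec}, and the coefficient of $z^\alpha$ in $R^0$ is $K_\alpha$ for $\alpha\in\cA$. A
nonlinear monomial $z^\mu\bar z^\nu$ occurs in the $z_j$ component of $X^0$ only if
$(\mu-\nu)\cdot e=e_j$, and then $\mu\cdot e\ge e_j$ and $\nu\ne0$. Its product with
$\partial_{z_j}z^\alpha$ is therefore $O(|z|Z)$. This proves \eqref{eq:Xz} for $X^0$.

By Taylor's formula at order $2N+1$, we have $R^0=\sum_{\alpha\in\cA}(z^\alpha R^0_\alpha+\cc)$
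with smooth $R_\alpha^0(\omega,z)$. Since $\Omega$ is nondegenerate on the span of the
$\partial_a\Phi$, there is a unique $X^1$ such that $R:=R^0-\partial_{X^1}\Phi$ is
$\Omega$-orthogonal to this span. We set $X=X^0+X^1$. As $X^1=O(Z)$ and $|\alpha|\ge2$,
\eqref{eq:Xz} persists. Moreover $R=\sum_{\alpha\in\cA}(z^\alpha R_\alpha+\cc)$ with smooth
$R_\alpha$ and $R_\alpha(\omega_1,0)=P_cK_\alpha=G_\alpha$.

For general $(\theta,y,v)$ we apply $\cT e^{\frac\im2v\cdot x}$. This map preserves $\Omega$ and
carries the tangent spaces of the family into each other. Since $\cX$ commutes with $\cT$ and
\[
\cX(e^{\frac\im2v\cdot x}\varphi)=e^{\frac\im2v\cdot x}
\big(\cX(\varphi)-v\cdot\nabla\varphi-\tfrac\im4|v|^2\varphi\big),
\]
we get \eqref{eq:profile} after changing the $\theta$ and $y$ components of $X$ by $O(|v|)$.
Finally, \eqref{eq:R} follows from the form of $R$, from \eqref{eq:Xz} and from $Y=O(\rho)$.
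\end{proof}

\subsection{Decomposition of the solution}\label{sec:dec}

Equation \eqref{eq:u} has a local solution in $CH^1\cap C^1H^{-1}\cap L^2_{\rm loc}W^{1,6}$,
which continues as long as its $H^1$ norm is bounded \cite{Ca,KT}. While $u$ is close to the
orbit of $\phi$, the implicit function theorem gives $\Theta(t)$ such that
\begin{equation}\label{eq:orth1}
u=\Phi(\Theta)+\eta,\qquad \Omega(\eta,\partial_a\Phi)=0\ \text{ for all }a .
\end{equation}
Applied to the small function $\cG_t^{-1}\eta$, it then gives $w(t)$ such that
\begin{equation}\label{eq:orth2}
\eta=\tQ+r,\qquad \tQ:=\cG_tQ_w,\qquad
\Omega(r,\cG_t\partial_aQ_w)=0\ \text{ for all }a\in\C .
\end{equation}
The defining equations are smooth on $H^{-1}$, so $\Theta$ and $w$ are $C^1$.

For $\psi\in\cS$ and $1\le s\le\infty$, a differentiation and an integration by parts give
\begin{equation}\label{eq:gain}
\begin{aligned}
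\|\cG_t\psi\|_{W^{1,s}}&\lesssim|\bv|\,\|\psi\|_{W^{1,s}},\\
|\bv|\,|(h,\cG_t\psi)|&\lesssim\int(|h|+|\nabla h|)\,(|\psi|+|\nabla\psi|)(x+\bv t+y_0)\,dx .
\end{aligned}
\end{equation}
Taking $a=\im w$ in \eqref{eq:orth2}, we find $|\bv||w|\lesssim\|\eta\|_{H^1}$. Therefore
\begin{equation}\label{eq:init}
\rho(0)+|y(0)|+|\bv||w(0)|+\|r(0)\|_{H^1}\lesssim\epsilon .
\end{equation}
We measure the overlap between the soliton and the potential by
\[
\kappa(t):=\jb{d(t)}^{-2},\qquad d(t):=\bv t+y_0+y(t).
\]
Indeed, for $k\ge2$,
\begin{equation}\label{eq:overlap}
\jb{x-y}^{-k}\jb{x+\bv t+y_0}^{-k}\lesssim\kappa\,\jb{x-y}^{2-k}.
\end{equation}
On an interval $I=[0,T]$ where the decomposition exists, we set
\[
\cM:=\|\rho\|_{L^\infty}+|\bv|\|w\|_{L^\infty}+\|r\|_{\St^1}+\|Z\|_{L^2}+\|\kappa\|_{L^1}.
\]

\section{Equations}

In this section $\cM\le\delta$, with $\delta$ small. The modulation errors are
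\[
m:=\dot\Theta-X(\Theta),\qquad n:=\dot w+\im E_ww .
\]

\subsection{The equation for $r$}

\begin{lemma}\label{lem:nonlin}
We have $g(u)=g(\Phi)+g(\tQ)+g'(\Phi)r+g'(\tQ)r+\cE_1+\cE_2$, with
\[
\|\cE_1\|_{H^1}\lesssim\kappa,\qquad
\|\cE_2\|_{W^{k,6/5}}\lesssim\|r\|_{L^6}\|r\|_{W^{k,6}}\quad(k=0,1).
\]
\end{lemma}

\begin{proof}
Let $U=\Phi+\tQ$, which is bounded in $H^1\cap W^{1,\infty}$ because $|\bv||w|\le\delta$. Set
\begin{align*}
\cE_1&=[g(U)-g(\Phi)-g(\tQ)]+[g'(U)-g'(\Phi)-g'(\tQ)]r,\\
\cE_2&=\int_0^1(1-s)\,g''(U+sr)(r,r)\,ds .
\end{align*}
Since $g(0)=0$ and $g'(0)=0$, the two brackets and their gradients are bounded by
$C(|\Phi|+|\nabla\Phi|)(|\tQ|+|\nabla\tQ|)$. So \eqref{eq:overlap} gives the bound on $\cE_1$.
By (H2)--(H3), $|g''(u)|\lesssim|u|+|u|^3$ and $|g'''(u)|\lesssim1+|u|^2$. Hence
\[
|\cE_2|\lesssim W|r|^2,\quad |\nabla\cE_2|\lesssim W|r|(|r|+|\nabla r|),\quad
W:=|U|+|\nabla U|+|r|+|r|^3 .
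\]
As $\|W\|_{L^2}\lesssim1$, H\"older's inequality concludes the proof.
\end{proof}

By \eqref{eq:profile}, $\dot\Phi=\cX(\Phi)-R+\partial_m\Phi$. By Proposition \ref{prop:Q},
$\partial_t\tQ=\cX(\tQ)-\im V_t\tQ+\cG_t\partial_nQ_w$. Subtracting both from \eqref{eq:u}, we
obtain
\begin{equation}\label{eq:r}
\begin{aligned}
\dot r={}&\im\Delta r-\im\big(g'(\Phi)+V_t+g'(\tQ)\big)r+R-\partial_m\Phi
-\cG_t\partial_nQ_w\\
&-\im(V_t\Phi+\cE_1+\cE_2).
\end{aligned}
\end{equation}

\subsection{The equations for the parameters}

\begin{lemma}\label{lem:identity}
Let $\cY$ be $\cX$ or $\cX-\im V$. Let $\Psi(\Theta)\in\cS$ be any smooth family with
$\cY(\Psi)=\partial_X\Psi+R$ and $\Omega(R,\partial_a\Psi)=0$ for all $a$. Suppose that
\[
\partial_t(\Psi+h)=\cY(\Psi)+\cY'(\Psi)h+F,\qquad
\Omega(h,\partial_a\Psi)=0\ \text{ for all }a .
\]
Then $m=\dot\Theta-X$ satisfies, for all $a$,
\begin{equation}\label{eq:identity}
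\Omega(\partial_m\Psi,\partial_a\Psi)-\Omega(h,\partial_m\partial_a\Psi)
=\Omega(F,\partial_a\Psi)-\Omega(h,\partial_aR).
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot h=\cY'(\Psi)h-\partial_m\Psi+R+F$. Differentiating the profile equation along
$a$ gives
\[
\cY'(\Psi)\partial_a\Psi=\partial_X\partial_a\Psi+\partial_{\partial_aX}\Psi+\partial_aR .
\]
Since $\cY$ is Hamiltonian and $h$ is $\Omega$-orthogonal to $\partial_{\partial_aX}\Psi$,
\[
\Omega(\cY'(\Psi)h,\partial_a\Psi)=-\Omega(h,\cY'(\Psi)\partial_a\Psi)
=-\Omega(h,\partial_X\partial_a\Psi+\partial_aR).
\]
It remains to insert this in
$0=\Omega(\dot h,\partial_a\Psi)+\Omega(h,\partial_{\dot\Theta}\partial_a\Psi)$.
\end{proof}

\begin{lemma}\label{lem:param}
With $\mathfrak e:=\kappa+\|r\|_{L^6}^2+Z^2$, we have on $I$
\begin{gather}
|m|\lesssim\kappa+\cM\|r\|_{L^6},\qquad
|\bv||n|\lesssim\kappa+\|r\|_{L^6}\|r\|_{W^{1,6}},\label{eq:mn}\\
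\Big|\frac d{dt}\Pi(\Phi)\Big|\lesssim\mathfrak e,\qquad
\Big|\frac d{dt}S(\Phi)-\Omega(\cT^{-1}r,\tilde f)\Big|\lesssim\cM\,\mathfrak e .
\label{eq:balance}
\end{gather}
\end{lemma}

\begin{proof}
We first apply Lemma \ref{lem:identity} to $\Psi=\Phi$ and $h=\eta$. Here
\[
F=-\im\big(V_tu+g(\tQ)-g'(\Phi)\tQ+g'(\tQ)r+\cE_1+\cE_2\big).
\]
By \eqref{eq:overlap} and Lemma \ref{lem:nonlin},
$|\Omega(F,\partial_a\Phi)|\lesssim|a|(\kappa+\|r\|_{L^6}^2)$. Also
$|\Omega(\eta,\cT\psi)|\lesssim\kappa+\|r\|_{L^6}$ for $\psi$ bounded in $\cS$. The left side
of \eqref{eq:identity} is a uniformly nondegenerate form in $(m,a)$. With \eqref{eq:R}, this
gives the bound on $m$.

Next we apply the lemma to $\cY=\cX-\im V$, $\Psi=Q_w$ and $h=\cG_t^{-1}r$, with field
$-\im E_ww$ and zero residual. By \eqref{eq:r},
\[
\cG_tF=-\im g'(\Phi)r+R-\partial_m\Phi-\im(V_t\Phi+\cE_1+\cE_2).
\]
The first three terms are localized at the soliton, and $m$ is bounded. So the bound on $n$
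follows from \eqref{eq:gain}, \eqref{eq:overlap} and Lemma \ref{lem:nonlin}.

Finally let $C$ be one of $\Pi_j$, $\Pi_4$, $S$. Then $X_C(\Phi)$ equals $\partial_a\Phi$ with
$a=\partial_{y_j}$, $\partial_a\Phi$ with $a=-\partial_\theta$, and $\partial_a\Phi+R$ with
$a=Y$, respectively. We have $\Omega(X_C,\cX)=0$ by conservation, and
$\Omega(X_C(\Phi),R)=0$ by \eqref{eq:profile}. Hence, by \eqref{eq:identity} and the bounds
above,
\begin{align*}
\frac d{dt}C(\Phi)&=\Omega\big(X_C(\Phi),\cX(\Phi)-R+\partial_m\Phi\big)
=\Omega(\partial_a\Phi,\partial_m\Phi)\\
&=\Omega(r,\partial_aR)+O(|a|\mathfrak e).
\end{align*}
For $C=\Pi_j$ and $C=\Pi_4$ we have $\cT^{-1}\partial_aR=O(Z)$. For $C=S$ we use
$|Y|\lesssim\cM$ and \eqref{eq:R}.
\end{proof}

We will also need two static facts:
\begin{gather}
\Pi(\Phi)=\Pi_4(\phi_\omega)\,(v/2,1)+O(|z|^2),\label{eq:Pi}\\
c|z|^2-C(|v|+|\omega-\omega_1|)^2\le S(\Phi)-S(\phi)\le C\rho^2 .\label{eq:S}
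\end{gather}
Both follow from Taylor's formula, because $\sum_j(z_j\xi_j+\cc)$ is $\Omega$-orthogonal to
the generalized kernel. In \eqref{eq:Pi} this removes the terms linear in $z$. In \eqref{eq:S}
we use $S'(\phi)=0$ and the positivity of $S''(\phi)$.

\section{Bootstrapping}

The theorem reduces to the following a priori estimate.

\begin{proposition}\label{prop:boot}
There are $\delta,C_0>0$ such that, if $\epsilon\le\delta$ and $\cM\le\delta$ on $I=[0,T]$,
then
\begin{equation}\label{eq:boot}
\cM+|\bv|\|n\|_{L^1}+\Big\|\frac d{dt}\Pi(\Phi)\Big\|_{L^1}
+\|\dot r-\im\Delta r\|_{\sN^1}\le C_0\epsilon .
\end{equation}
\end{proposition}

\subsection{Proposition \ref{prop:boot} implies Theorem \ref{main}}

The quantity $\cM$ is continuous in $T$, and it is $O(\epsilon)$ at $T=0$ by \eqref{eq:init}.
It controls $\rho$ and $\|\eta\|_{H^1}$. So for small $\varepsilon_0$ the solution and its
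decomposition exist on $[0,\infty)$, and \eqref{eq:boot} holds there. The bounds on $r$ in
$L^pW^{1,q}$ follow by interpolation.

Since $|z_j|^{N_j+1}\le Z\in L^2$ and $\dot z$ is bounded, $z(t)\to0$. Since $\Pi(\Phi)$
converges, \eqref{eq:Pi} and (H5) show that $(\omega,v)$ has a limit $(\omega_+,v_+)$. Since
$n\in L^1$, the function $we^{\im\int_0^tE_w}$ has a limit $w_+$. By \eqref{eq:KT} and the
last term in \eqref{eq:boot}, $e^{-\im t\Delta}r(t)$ is Cauchy in $H^1$; let $h_+$ be its
limit. All four limits obey the stated bound because $\cM\le C_0\epsilon$. Now set
\[
A=\cT\big(e^{\frac\im2v\cdot x}(\varphi-\phi_\omega)\big),\qquad
\vartheta=\theta-\tfrac12v\cdot y,\qquad \theta_+=\theta-\tfrac12v_+\cdot y .
\]
Then $\cT^{-1}A=O(|z|)$ in $\cS$, and \eqref{eq:rep} and \eqref{eq:scat} follow.\qed

\section{Proof of Proposition \ref{prop:boot}}

From now on $o(1)$ denotes a quantity which tends to $0$ with $\delta$, uniformly in $T$,
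$\bv$, $y_0$ and the solution. By \eqref{eq:mn} and $Y=O(\rho)$, we have
$|\dot\theta-\omega_1|+|\dot y|\lesssim\delta+\kappa$. Hence, for $s,t\in I$,
\begin{equation}\label{eq:path}
|\theta(t)-\theta(s)-\omega_1(t-s)|+|y(t)-y(s)|\lesssim\delta\jb{t-s},\qquad
\|\kappa\|_{L^1}\le\delta .
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $\|\kappa\|_{L^1}\lesssim\epsilon$, and
\begin{equation}\label{eq:easy}
|\bv|\big(\|w\|_{L^\infty}+\|n\|_{L^1}\big)+\Big\|\frac d{dt}\Pi(\Phi)\Big\|_{L^1}
+\|v\|_{L^\infty}+\|\omega-\omega_1\|_{L^\infty}\lesssim\epsilon+\cM^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $y_0=-|y_0|\vec e$ for some $\vec e$ allowed in \eqref{eq:eps}. Then
$\epsilon\ge\pi/(2|\bv|)$, so $|\bv|$ is large. As $|\dot y|\lesssim1$, the component of
$\dot d$ along $\bv$ is at least $|\bv|/2$. Thus
$\|\kappa\|_{L^1}\le2\pi/|\bv|\le4\epsilon$.

Otherwise the angle between $-y_0$ and $\bv$ exceeds $\varepsilon_1$, and so
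$|\bv t+y_0|\gtrsim|\bv|t\ge t$. By \eqref{eq:init} and \eqref{eq:path},
$|y(t)|\lesssim\delta\jb t$. Hence $\kappa\lesssim\jb{\bv t+y_0}^{-2}$, whose integral is at
most $\epsilon$.

To get \eqref{eq:easy}, integrate \eqref{eq:mn} and the first bound in \eqref{eq:balance}.
Then use $\frac d{dt}|w|\le|n|$, \eqref{eq:init}, \eqref{eq:Pi} and (H5).
\end{proof}

\begin{lemma}\label{lem:rad}
Let $r_1(t)=\int_0^te^{-\im s\cH}f(t-s)\,ds$, where $f$ is evaluated at $z(t-s)$. Then
\begin{align}
\|r\|_{\St^1}+\|\dot r-\im\Delta r\|_{\sN^1}&\lesssim\epsilon+\cM^2+\|Z\|_{L^2},
\label{eq:rad1}\\
\|\cT^{-1}r-r_1\|_-&\lesssim\epsilon+o(1)\cM .\label{eq:rad2}
\end{align}
\end{lemma}

\begin{proof}
Let $\cL=\cX'(\phi)-\im\omega_1$, and define the operators
\begin{equation}\label{eq:B}
B_1=-\im g'(\phi)-(\cL+1)P_d,\qquad B_2=-\im V-(1-\im e_0)P_0 .
\end{equation}
Then \eqref{eq:r} reads
\begin{equation}\label{eq:linear}
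\dot r=\im\Delta r+\cT B_1\cT^{-1}r+\cG B_2\cG^{-1}r+\cT f+F,
\end{equation}
where
\begin{align*}
F={}&-\im(V_t\Phi+\cE_1+\cE_2)-\im g'(\tQ)r-\partial_m\Phi-\cG\partial_nQ_w+(R-\cT f)\\
&-\im\big(g'(\Phi)-g'(\cT\phi)\big)r+\cT(\cL+1)P_d\cT^{-1}r+(1-\im e_0)\cG P_0\cG^{-1}r .
\end{align*}
We claim that at each time $F$ is the sum of a term $O(\kappa)$ in $H^1$ and a term
$O\big(\cM(\|r\|_{W^{1,6}}+Z)\big)$ in $W^{1,6/5}$. For all but the last two terms, this follows
from Lemma \ref{lem:nonlin}, \eqref{eq:gain}, \eqref{eq:mn}, \eqref{eq:R} and
$\cT^{-1}\Phi=\phi+O(\rho)$.

By \eqref{eq:orth1}, $\Omega(r,\partial_a\Phi)=-\Omega(\tQ,\partial_a\Phi)=O(\kappa|a|)$. Up to
$O(\rho)$, the $\cT^{-1}\partial_a\Phi$ span the range of $P_d$. So
$P_d\cT^{-1}r=O(\kappa+\rho\|r\|_{L^6})$ in $\cS$. Similarly
$\partial_aQ_w=a\phi_0+O(|a||w|)$, so \eqref{eq:orth2} and \eqref{eq:gain} give
$|\bv||(r,\cG\phi_0)|\lesssim|w|\|r\|_{W^{1,6}}$. With \eqref{eq:gain} again, this bounds the
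last term.

Thus $\|F\|_{\sN^1}\lesssim\epsilon+\cM^2$ by Lemma \ref{lem:kappa}. Since $P_cf=f$ and
$f=O(Z)$ in $\cS$, the lemma follows from Theorem \ref{thm:lin} below.
\end{proof}

\begin{lemma}\label{lem:FGR}
We have $\|z\|_{L^\infty}^2+\|Z\|_{L^2}^2\lesssim\epsilon^2+\epsilon\cM+o(1)\cM^2$.
\end{lemma}

\begin{proof}
As $\cM$ increases with $T$, it suffices to bound $|z(T)|^2+\|Z\|_{L^2}^2$. By
\eqref{eq:balance}, Lemma \ref{lem:kappa} and \eqref{eq:rad2},
\begin{equation}\label{eq:work}
S(\Phi(T))-S(\Phi(0))=\int_I\Omega(r_1,\tilde f)\,dt+O(\epsilon\cM)+o(1)\cM^2 .
\end{equation}

We extend the $f_\Lambda(t)$ by zero outside $I$ and claim that, for all real $s$,
\begin{equation}\label{eq:shift}
\|f_\Lambda(\cdot-s)-e^{\im\Lambda s}f_\Lambda\|_{L^2(\R,L^{2,3})}
\lesssim\cM\min\big(1,\delta^{1/2}\jb s\big).
\end{equation}
By conjugation we may take $\Lambda>0$. Let $b=1_Ie^{\im\Lambda t}z^\alpha$, with
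$\alpha\in\cA$ and $\alpha\cdot e=\Lambda$. By \eqref{eq:Xz}, $|\dot b|\lesssim\rho Z+|z||m|$
on $I$. By \eqref{eq:mn} and $\kappa\le1$, $\|m\|_{L^2}\lesssim\delta^{1/2}$. So
\[
\|b\|_{L^2}\le\cM,\qquad \|\dot b\|_{L^2(I)}\lesssim\delta^{1/2}\cM,\qquad
\|b\|_{L^\infty}\le\cM^2 .
\]
The claim follows, since
$\|b(\cdot-s)-b\|_{L^2(\R)}\le|s|\|\dot b\|_{L^2(I)}+2|s|^{1/2}\|b\|_{L^\infty}$.

We use \eqref{eq:shift} twice. First, together with \eqref{eq:decay} and \eqref{eq:res} it
gives
\[
\Big\|r_1+\im\sum_\Lambda\cR_\Lambda f_\Lambda\Big\|_-
\lesssim\cM\int_0^\infty\jb s^{-3/2}\min\big(1,\delta^{1/2}\jb s\big)\,ds=o(1)\cM .
\]
Therefore
\[
\int_I\Omega(r_1,\tilde f)\,dt=\frac\im2\sum_{\Lambda,\Lambda'}\Lambda'J_{\Lambda\Lambda'}
+o(1)\cM^2,\qquad
J_{\Lambda\Lambda'}:=\int_\R(\sigma_3\cR_\Lambda f_\Lambda,f_{\Lambda'})\,dt .
\]
Second, let $\Lambda\ne\Lambda'$ and translate $t$ by $s=\pi/(\Lambda-\Lambda')$. By
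\eqref{eq:shift}, $J_{\Lambda\Lambda'}=-J_{\Lambda\Lambda'}+o(1)\cM^2$. So only the diagonal
terms matter. Since $J_{-\Lambda,-\Lambda}=\overline{J_{\Lambda\Lambda}}$, they add up to
$-\int_I\Gamma(z)\,dt$. Now \eqref{eq:work} and \eqref{eq:FGR} yield
\[
S(\Phi(T))+c\|Z\|_{L^2}^2\le S(\Phi(0))+C\epsilon\cM+o(1)\cM^2 .
\]
We conclude by \eqref{eq:S}, \eqref{eq:init} and \eqref{eq:easy}.
\end{proof}

Lemmas \ref{lem:kappa}--\ref{lem:FGR} together give
$\cM\lesssim\epsilon+(\epsilon\cM)^{1/2}+o(1)\cM$. Hence $\cM\lesssim\epsilon$ once $\delta$ is
fixed small enough. The other terms in \eqref{eq:boot} are bounded by \eqref{eq:easy} and
\eqref{eq:rad1}. This proves Proposition \ref{prop:boot}.\qed

\section{Linear dispersion}

In this section $\theta(t)$ and $y(t)$ are any continuous functions satisfying
\eqref{eq:path}, and $B_1,B_2$ are given by \eqref{eq:B}. Each $B_j$ is a Schwartz potential
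plus a finite rank operator with Schwartz kernel. So $B_j$ and $[\partial_l,B_j]$ are bounded
from $L^{2,-3}$ to $L^{2,3}$.

\begin{theorem}\label{thm:lin}
Let $r\in C(I,H^1)$ solve \eqref{eq:linear} with arbitrary sources $f=P_cf$ and $F$. Set
$K=\|r(0)\|_{H^1}+\|F\|_{\sN^1}$. If $\delta$ is small, then
\begin{align*}
\|r\|_{\St^1}+\|\dot r-\im\Delta r\|_{\sN^1}&\lesssim K+\|f\|_++\|\nabla f\|_+,\\
\Big\|\cT^{-1}r-\int_0^te^{-\im(t-s)\cH}f(s)\,ds\Big\|_-&\lesssim K+o(1)\|f\|_+ .
\end{align*}
\end{theorem}

Let $\cL_1=\im(\Delta-\omega_1)$ and $\cL_2=\im\Delta$. Let
$\cD_jh=\int_0^te^{(t-s)\cL_j}h(s)\,ds$, and write $\cD=\cD_2$ for the free Duhamel operator.
The proof rests on two facts about the free flow.

\begin{lemma}\label{lem:free}
We have
\[
\|(\cT^{-1}\cD\cT-\cD_1)h\|_-+\|\cG^{-1}\cD\cT h\|_-\le o(1)\|h\|_+ .
\]
\end{lemma}

\begin{proof}
Let $\tau_dh=h(\cdot-d)$ and $k(t,d)=\jb x^{-3}e^{\im t\Delta}\tau_d\jb x^{-3}$. By unitarity
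and the explicit kernel of $e^{\im t\Delta}$, the norm of $k(t,d)$ on $L^2$ is
$O(\jb t^{-3/2})$ uniformly in $d$. For $t>0$, the operator $k(t,d)$ is continuous in $d$ in
the Hilbert--Schmidt norm.

By \eqref{eq:path} and Young's inequality, the norm of the first operator is at most
\[
\int_0^\infty\ \sup_{|\chi|+|d|\le C\delta\jb t}\|e^{\im\chi}k(t,d)-k(t,0)\|\,dt .
\]
This is $o(1)$ by dominated convergence.

For the second operator we use Galilean invariance,
$\cG_t^{-1}e^{\im(t-s)\Delta}=e^{\im(t-s)\Delta}\cG_s^{-1}$. Up to a factor of modulus one,
$\cG_s^{-1}\cT_s$ is $\tau_{d(s)}$. So we must show that
\begin{equation}\label{eq:off}
h\mapsto\int_0^tk(t-s,d(s))h(s)\,ds
\end{equation}
has norm $o(1)$ on $L^2(I,L^2)$. For $\ell,L\ge1$ set
\[
\zeta(\ell,L):=\sup_{|d|\ge L}\ \sup_{\|h\|_{L^2}=1}\|k(\cdot,d)h\|_{L^2([0,\ell],L^2)} .
\]
We claim that $\zeta(\ell,L)\to0$ as $L\to\infty$. Insert next to $e^{\im t\Delta}$ a smooth
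frequency cutoff at height $\lambda$. By \eqref{eq:smooth}, the high frequencies contribute
$O(\lambda^{-1/2})$. The low frequency part of $e^{\im t\Delta}$ is convolution with a kernel
which is bounded in $\cS$ for $0\le t\le\ell$. Its contribution to $k(t,d)$ therefore tends to
$0$ in the Hilbert--Schmidt norm as $|d|\to\infty$, uniformly in $t$. This proves the claim.

Now split the integral in \eqref{eq:off} into three parts.
\begin{itemize}
\item The part $t-s>\ell$ has norm $O(\ell^{-1/2})$, by Young's inequality.
\item The part $t-s\le\ell$, $|d(s)|\ge L$ has norm at most $\ell^{1/2}\zeta(\ell,L)$, by
Cauchy--Schwarz in $s$ and Fubini.
\item In the remaining part, $s$ lies in $\{|d(s)|<L\}$, a set of measure at most
$\jb L^2\|\kappa\|_{L^1}\le\jb L^2\delta$. By Minkowski and Cauchy--Schwarz, this part has
norm $O(L\delta^{1/2})$.
\end{itemize}
It suffices to choose $\ell$ large, then $L$ large, and then $\delta$ small.
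\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
The operators $\cL_j+B_j$ generate
\[
e^{-\im t\cH}P_c+e^{-t}P_d\qquad\text{and}\qquad
e^{-\im t(-\Delta+V)}(1-P_0)+e^{-t}P_0 .
\]
By \eqref{eq:decay}, their Duhamel operators $\widetilde\cD_j$ satisfy
$\|\widetilde\cD_jh\|_-\lesssim\|h\|_+$. If $a=b+\cD_j(B_ja+h)$, then $a-b$ solves the
equation with generator $\cL_j+B_j$, source $B_jb+h$ and zero data. Thus
\begin{equation}\label{eq:volterra}
a=b+\cD_j(B_ja+h)\quad\Longrightarrow\quad
\|a-\widetilde\cD_jh\|_-\lesssim\|b\|_- .
\end{equation}

We argue first in $L^2$, for $r\in C(I,L^2)$ and without assuming $f=P_cf$. Let
$K_0=\|r(0)\|_{L^2}+\|F\|_{\sN^0}$, and set
\[
a_1=\cT^{-1}r,\quad a_2=\cG^{-1}r,\quad h=B_1a_1+f,\quad r_0=e^{\im t\Delta}r(0)+\cD F .
\]
Then $r=r_0+\cD\cT h+\cD\cG B_2a_2$. Since $\cG^{-1}\cD\cG=\cD$, this can be written in either
frame:
\begin{align*}
a_2&=\big[\cG^{-1}r_0+\cG^{-1}\cD\cT h\big]+\cD_2B_2a_2,\\
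a_1&=\big[\cT^{-1}(r_0+\cD\cG B_2a_2)+(\cT^{-1}\cD\cT-\cD_1)h\big]+\cD_1(B_1a_1+f).
\end{align*}
We apply \eqref{eq:volterra} to each line. We bound the brackets by Lemma \ref{lem:free} and
\eqref{eq:KT}, using $L^6\subset L^{2,-3}$ and $L^{2,3}\subset L^{6/5}$. This gives
\[
\|a_2\|_-\lesssim K_0+o(1)\|h\|_+,\qquad
\|a_1-\widetilde\cD_1f\|_-\lesssim K_0+\|a_2\|_-+o(1)\|h\|_+ .
\]
Now $\|h\|_+\lesssim\|a_1-\widetilde\cD_1f\|_-+\|f\|_+$, and all these norms are finite because
$I$ is bounded. Hence
\begin{equation}\label{eq:L2}
\|a_2\|_-+\|a_1-\widetilde\cD_1f\|_-\lesssim K_0+o(1)\|f\|_+ .
\end{equation}
This contains the second assertion of the theorem. By \eqref{eq:linear} and \eqref{eq:KT}, it
also gives $\|r\|_{\St^0}+\|\dot r-\im\Delta r\|_{\sN^0}\lesssim K_0+\|f\|_+$.

It remains to differentiate. The derivative $\partial_l$ commutes with $\cT$. Moreover
$\cG^{-1}\partial_l\cG=\partial_l-\frac\im2\bv_l$, and the constant commutes with the complex
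linear operator $B_2$. So $\partial_lr$ solves \eqref{eq:linear} with sources $\partial_lf$ and
\[
\partial_lF+\cT[\partial_l,B_1]a_1+\cG[\partial_l,B_2]a_2 .
\]
By \eqref{eq:L2}, the last expression is $O(K+\|f\|_+)$ in $\sN^0$, uniformly in $\bv$. The
$L^2$ estimate applied to $\partial_lr$ finishes the proof.
\end{proof}

\appendix

\section{The two forms of hypothesis (H11)}\label{app}

In \cite{CM2}, (H11) is inequality \eqref{eq:FGR} with $G_\alpha$ replaced by coefficients
$\widetilde G_{\alpha0}$ of a normal form, up to constant factors. We check that this is the
same condition. The normal form enters only because it is the definition of
$\widetilde G_{\alpha0}$; it plays no role in the preceding sections.

Two conventions are immaterial. The condition is imposed in \cite{CM2} at a ground state
$O(\epsilon)$-close to $\phi$. It is an open condition, so we read it at $\phi$. Also, keeping
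non-minimal multi-indices changes $\Gamma$ by $O(|z|Z^2)$, which does not matter for small $z$.

The normal form \cite{Cu4,CM2} uses as coordinates the phase and translation, the values of
$\Pi$, the variable $z$, and a variable in the range of $P_c$. Set the first and the last to
zero, and fix $\Pi=\Pi(\phi)$. This gives a family
$\Psi(z)=\phi+\sum_j(z_j\xi_j+\cc)+O(|z|^2)$, as smooth and as localized as we wish. At its
points the equations in normal form read
\begin{equation}\label{eq:NF}
\begin{aligned}
\cX(\Psi)-\im\omega_1\Psi={}&a(z)\cdot(\im,\nabla)\Psi+\partial_{b(z)}\Psi\\
&+\cE(z)\sum_{|(\mu-\nu)\cdot e|>\omega_1}z^\mu\bar z^\nu\widetilde G_{\mu\nu}
+O(|z|^{N+2}).
\end{aligned}
\end{equation}
Here $a(z)\in\R^4$ is the drift of the phase and translation. The operator
$\cE(z)=1+O(|z|)$ is the derivative of the coordinate map in the last variable, and
$P_c\widetilde G_{\mu\nu}=\widetilde G_{\mu\nu}$. The component $b_j$ is $-\im e_jz_j$ plus
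nonlinear monomials $z^\mu\bar z^\nu$ of degree at most $2N+1$ with $(\mu-\nu)\cdot e=e_j$.

Comparing terms of degree at most one gives $a=O(|z|^2)$. By (H9), neither $b_j$ nor
$\bar b_j$ contains a nonlinear holomorphic monomial $z^\gamma$. Replacing $\Psi$ by
$e^{s(z)\cdot(\im,\nabla)}\Psi$, with $s=O(|z|^2)$, preserves the form of \eqref{eq:NF} and
changes $a$ into $a-\partial_bs$. Let $a_\gamma$ be the coefficient of $z^\gamma$ in $a$, and
take
\[
s=\sum_{2\le|\gamma|\le N+1}\frac{\im a_\gamma}{\gamma\cdot e}\,z^\gamma+\cc
\]
Then the new $a$ has no holomorphic monomial of degree at most $N+1$.

Let $\psi_\gamma$ be the coefficient of $z^\gamma$ in the new $\Psi$. For
$\gamma\in\cA\cup\cB$ with $|\gamma|\ge2$, the coefficient of $z^\gamma$ in \eqref{eq:NF} gives
\[
-\im(\cH-\gamma\cdot e)\psi_\gamma+K_\gamma[\psi]=
\begin{cases}0,&\gamma\in\cB,\\ \widetilde G_{\gamma0},&\gamma\in\cA,\end{cases}
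\]
where $K_\gamma[\psi]$ is formed from the $\psi_{\gamma'}$ as in \eqref{eq:rec}. By induction
$\psi_\gamma=\varphi_\gamma$ on $\cB$. Applying $P_c$, we get
$\widetilde G_{\alpha0}=G_\alpha-\im(\cH-\alpha\cdot e)P_c\psi_\alpha$ on $\cA$.

So the two versions of $f_\Lambda$ differ by $(\cH-\Lambda)\psi$, with $\psi=P_c\psi$ smooth and
localized. Since $\sigma_3\cH$ is symmetric, $(\sigma_3\cR_\Lambda f_\Lambda,f_\Lambda)$
changes by
\[
2\Re(\sigma_3\psi,f_\Lambda)+(\sigma_3\psi,(\cH-\Lambda)\psi),
\]
which is real. Hence $\Gamma$ is the same for both sets of coefficients.

\end{document}
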